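\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\e}{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}

\title[Nuclear models for tracially complete C*-algebras]{Nuclear models for amenable tracially complete C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a separable tracially complete C$^*$-algebra is amenable if and only if it is a uniform tracial completion of a nuclear C$^*$-algebra. No regularity hypothesis is needed, so the result also covers the amenable algebras that are not hyperfinite. It follows from a theorem of Lusin type: every norm-separable subalgebra acts by multipliers on a dense nuclear subalgebra. We also prove an operator norm local-to-global principle for convex conditions in arbitrary tracially complete C$^*$-algebras. In particular, the amenable ones have the weak expectation property.
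\end{abstract}

\maketitle

\section*{Introduction}

A von Neumann algebra with separable predual is injective if and only if it is the weak closure of a nuclear C$^*$-algebra. Thus the two notions of amenability for operator algebras describe the same objects. The usual way to find the nuclear subalgebra is to go through hyperfiniteness (\cite{Co76}), which supplies a dense AF subalgebra.

For a C$^*$-algebra with many traces, the role of the weak closure is played by the uniform tracial completion. It was introduced by Ozawa (\cite{Oz13}) and axiomatised by Carri\'on, Castillejos, Evington, Gabe, Schafhauser, Tikuisis and White in their theory of \emph{tracially complete C$^*$-algebras} (\cite{TC}). Such an algebra $(\M,X)$ comes with a compact convex set $X$ of traces, and it is \emph{amenable} when each of its fibres $\pi_\tau(\M)''$, for $\tau \in X$, is injective. Completions of nuclear C$^*$-algebras are amenable. So are all their tracially complete subalgebras, and so are all W$^*$-bundles with injective fibres. In these last two cases, the construction provides no dense nuclear subalgebra.

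Up to now, the structure theory of amenable tracially complete C$^*$-algebras has depended on regularity hypotheses. In the type II$_1$ factorial case, hyperfiniteness was deduced from complemented partitions of unity (CPoU) in \cite{TC}. Evington and Tikuisis showed that CPoU implies real rank zero and stable rank one (\cite{ET}). Converse results for amenable algebras, with real rank zero among the hypotheses, are at the centre of the recent proofs of the Toms--Winter conjecture (\cite{EHSSTW,OAI}). Some hypothesis is needed here. Toms has constructed a simple nuclear C$^*$-algebra without uniform property $\Gamma$ (\cite{To26}), and its completion is amenable but not hyperfinite. The classical route from injectivity to nuclearity is therefore closed.

Our first main theorem shows that the conclusion holds nevertheless.

\begin{maintheorem}\label{A}
Let $(\M,X)$ be a $\|\cdot\|_{2,X}$-separable tracially complete C$^*$-algebra. The following are equivalent.
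\begin{enumerate}
\item $(\M,X)$ is amenable.
\item $\M$ has a separable unital nuclear C$^*$-subalgebra $B$ which is $\|\cdot\|_{2,X}$-dense.
\item $(\M,X)$ is isomorphic to the uniform tracial completion of a separable unital nuclear C$^*$-algebra with respect to a compact convex set of traces.
\end{enumerate}
If $(\M,X)$ is factorial, the set of traces in \textup{(iii)} is a closed face. In \textup{(ii)}, given a countable group $G$ of automorphisms of $(\M,X)$ and a separable nuclear $G$-invariant C$^*$-subalgebra $B_0 \subseteq \M$, one can take $B$ to be $G$-invariant and to contain $B_0$.
\end{maintheorem}

The implication (iii)$\Rightarrow$(i) is in \cite{TC}. To our knowledge, the converse was previously available only as a consequence of hyperfiniteness. As a special case, taking $B_0=C(K)$ shows that every separable W$^*$-bundle with injective fibres over a compact metrisable space $K$ is a completion of a nuclear $C(K)$-algebra.

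We deduce Theorem~\ref{A} from a stronger statement, which concerns the operator norm structure of $\M$. A separable subalgebra of $\M$ need not lie in a nuclear one, since already the hyperfinite II$_1$ factor has non-exact subalgebras. However, it always acts by multipliers on a nuclear subalgebra that approximates it.

\begin{maintheorem}\label{B}
Let $(\M,X)$ be an amenable tracially complete C$^*$-algebra, let $A \subseteq \M$ be a separable C$^*$-subalgebra, and let $G$ be a countable group of automorphisms of $(\M,X)$. Then there is a separable nuclear $G$-invariant C$^*$-subalgebra $I \subseteq \M$ such that
\begin{enumerate}
\item $AI \subseteq I$ and $IA \subseteq I$, and
\item $I$ contains positive contractions $r_n$ with $\|1-r_n\|_{2,X} \to 0$.
\end{enumerate}
In particular, each $a \in A$ is the $\|\cdot\|_{2,X}$-limit of the elements $ar_n \in I$.
\end{maintheorem}

The proof is in the spirit of the non-commutative Egoroff and Lusin theorems (\cite{Sa67}). Amenability gives completely positive approximations whose errors are small in the uniform 2-norm. We cover the $n$-th error by a positive element $e_n$ which is tracially small and almost central in operator norm. This use of quasicentral approximate units in the trace-kernel ideal is familiar from \cite{KR14}. We then form an infinite product of the elements $1-\frac12 e_n$, and take $I$ to be the ideal it generates in a suitable separable subalgebra. The product converges only in the uniform 2-norm. As in \cite{Ev25,ET}, completeness provides the limit, and operator norm bounds survive the passage to it.

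The main point is to show that $I$ is nuclear. For this, we examine an arbitrary factor representation of $I$, which need not be tracial. The tails of the infinite product form a central sequence, and we show that they converge strongly to a non-zero scalar. This forces $e_n \to 0$ strongly. Hence the tracial approximations converge in the given representation, which is therefore injective.

The same almost central elements can be used to solve convex problems in operator norm, without amenability. Jekel, Ryder and White have asked how closely uniform tracial completions resemble finite von Neumann algebras (\cite[Section 1.1]{JRW}). The operator norm results of \cite{ET} and \cite{JRW} address this under the hypotheses of CPoU and selflessness, respectively. Our next theorem needs no such hypothesis. Write $\M''_X$ for the finite von Neumann algebra generated by $\M$ in $\bigoplus_{\tau \in X}\pi_\tau$.

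\begin{maintheorem}\label{C}
Let $(\M,X)$ be any tracially complete C$^*$-algebra. Then $\M$ is relatively weakly injective in $\M''_X$. Consequently,
\begin{enumerate}
\item if $(\M,X)$ is amenable, then $\M$ has the weak expectation property, and
\item $\M$ is QWEP if and only if $\pi_\tau(\M)''$ is QWEP for every $\tau \in X$.
\end{enumerate}
\end{maintheorem}

Behind Theorem~\ref{C} is a local-to-global principle for affine norm inequalities (Proposition~\ref{prop:convex}). In view of \cite{ET}, one might hope that CPoU extends this principle to polynomial inequalities. Example~\ref{ex} shows that it does not.

Finally, Theorem~\ref{B} has content even for a single trace. Schafhauser's AF-embedding theorem (\cite{Sc20}) requires exactness and the UCT. If the target is allowed to be a multiplier algebra, neither is needed.

\begin{maintheorem}\label{D}
Let $A$ be a separable unital C$^*$-algebra with a faithful tracial state $\tau$. Then $\pi_\tau(A)''$ is injective if and only if $A$ has a unital trace-preserving embedding into the multiplier algebra of a simple AF algebra with a unique tracial state.
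\end{maintheorem}

For exact $A$, this can be seen by applying \cite{Sc20} to the cone over $A$. The non-exact case uses Theorem~\ref{B}.

We note two limits of these results. The algebra $B$ in Theorem~\ref{A} is not claimed to be simple, and it may have traces other than those in $X$. Also, we do not know whether every amenable tracially complete C$^*$-algebra is locally approximated in the uniform 2-norm by subalgebras of finite nuclear dimension; compare \cite{Va26}.

\section{Preliminaries}

\subsection{Notation}
For a C$^*$-algebra $A$, we denote the positive contractions by $A_{+,1}$, the tracial states by $T(A)$, and the multiplier algebra by $\Mult(A)$. Unless another topology is named, separability refers to the operator norm. We abbreviate ``unital completely positive'' to u.c.p. For $\tau \in T(A)$, the GNS representation is $\pi_\tau$ and $\|a\|_{2,\tau}=\tau(a^*a)^{1/2}$. For $X \subseteq T(A)$, put $\|a\|_{2,X}=\sup_{\tau\in X}\|a\|_{2,\tau}$. This seminorm is invariant under the adjoint and satisfies $\|abc\|_{2,X}\le\|a\|\|b\|_{2,X}\|c\|$.

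\subsection{Tracially complete C*-algebras}
\begin{definition}[{\cite[Definition 3.4]{TC}}]
Let $\M$ be a unital C$^*$-algebra and let $X\subseteq T(\M)$ be non-empty, compact and convex. The pair $(\M,X)$ is \emph{tracially complete} if $\|\cdot\|_{2,X}$ is a norm in which the operator norm unit ball of $\M$ is complete. It is \emph{factorial} if $X$ is a face of $T(\M)$.
\end{definition}

In particular, operator norm closed balls are $\|\cdot\|_{2,X}$-closed, and so is $\M_{+,1}$. An \emph{automorphism} of $(\M,X)$ is a $^*$-automorphism $\alpha$ with $X\circ\alpha=X$. It is isometric for both norms.

Given a unital C$^*$-algebra $B$ and a non-empty compact convex set $Y\subseteq T(B)$, the \emph{uniform tracial completion} $\overline{B}{}^Y$ consists of the norm-bounded $\|\cdot\|_{2,Y}$-Cauchy sequences in $B$, modulo the $\|\cdot\|_{2,Y}$-null ones; see \cite[Section 3.3]{TC}.

We record the standard fact that truncation gives a nearest contraction for all traces at once. For $z$ in a unital C$^*$-algebra, put $\kappa(z)=z\max(1,|z|)^{-1}$. This is a contraction.

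\begin{lemma}\label{lem:truncate}
Let $A$ be a unital C$^*$-algebra, let $\tau\in T(A)$, and let $z,b\in A$ with $\|b\|\le1$. Then
\begin{equation}
\|z-\kappa(z)\|_{2,\tau}^2+\|\kappa(z)-b\|_{2,\tau}^2\le\|z-b\|_{2,\tau}^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $h=(|z|-1)_+$. Then $z-\kappa(z)=\kappa(z)h$ and $h\kappa(z)^*\kappa(z)=h$. Hence
\begin{equation}
\operatorname{Re}\tau\big((z-\kappa(z))^*(\kappa(z)-b)\big)=\tau(h)-\operatorname{Re}\tau(h\kappa(z)^*b)\ge0 .
\end{equation}
Now expand $\|(z-\kappa(z))+(\kappa(z)-b)\|_{2,\tau}^2$.
\end{proof}

\subsection{Amenability}
We use the following case of the minimax theorem (\cite{Fan}). Let $Y$ be a convex set, and let $Q:Y\times X\to[0,\infty)$ be convex in the first variable and continuous and affine in the second. Then
\begin{equation}\label{eq:minimax}
\inf_{y\in Y}\,\sup_{\tau\in X}Q(y,\tau)=\sup_{\tau\in X}\,\inf_{y\in Y}Q(y,\tau).
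\end{equation}

Call a map \emph{factorable} if it is a composition of two u.c.p.\ maps through a finite-dimensional C$^*$-algebra. In \cite{TC}, amenability is defined by an approximation property and is shown to be equivalent to injectivity of the fibres (\cite[Theorem 1.2]{TC}). We recall the direction that we need.

\begin{lemma}\label{lem:cpap}
Let $(\M,X)$ be amenable, let $F\subseteq\M$ be finite, and let $\delta>0$. Then there is a factorable map $\theta:\M\to\M$ with $\|\theta(a)-a\|_{2,X}<\delta$ for all $a\in F$.
\end{lemma}
\begin{proof}
The factorable maps $\M\to\M$ form a convex set. Put $Q(\theta,\tau)=\sum_{a\in F}\|\theta(a)-a\|_{2,\tau}^2$ and fix $\tau \in X$. The algebra $\pi_\tau(\M)''$ is injective, hence semidiscrete. By Kaplansky's density theorem, a u.c.p.\ map from a matrix algebra into $\pi_\tau(\M)''$ is a point-strong limit of u.c.p.\ maps into $\pi_\tau(\M)$, and these have u.c.p.\ lifts to $\M$. Thus $\inf_\theta Q(\theta,\tau)=0$. Now apply \eqref{eq:minimax}.
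\end{proof}

\subsection{Nuclearity and injectivity}
We shall recognise nuclearity through the following theorem of Choi and Effros, which rests on \cite{Co76}.

\begin{theorem}[\cite{CE76}]\label{thm:CE}
A separable C$^*$-algebra is nuclear if and only if each of its factor representations generates an injective von Neumann algebra.
\end{theorem}

The next lemma is well known; compare \cite[Theorem 3.2.2]{Br06}. We include the proof to make clear that exactness of $D$ plays no part.

\begin{lemma}\label{lem:injective}
Let $\pi:D\to B(H)$ be a unital representation and put $N=\pi(D)''$. If $\pi$ is a point-strong limit of factorable maps $D\to N$, then $N$ is injective.
\end{lemma}
\begin{proof}
For factorable $\theta:D\to N$, the map $a\otimes x\mapsto\theta(a)x$ is u.c.p.\ on $D\otimes_{\min}N'$, since finite-dimensional algebras are nuclear. Taking limits, $a\otimes x\mapsto\pi(a)x$ defines a representation of $D\otimes_{\min}N'$. Extend it to a u.c.p.\ map $\Phi:D\otimes_{\min}B(H)\to B(H)$. As $D\otimes1$ lies in the multiplicative domain of $\Phi$, the map $x\mapsto\Phi(1\otimes x)$ takes values in $\pi(D)'=N'$. It fixes $N'$ pointwise. So $N'$ is injective, and hence so is $N$.
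\end{proof}

\subsection{Weak expectations}\label{subsec:wep}
A unital C$^*$-subalgebra $A\subseteq N$ is \emph{relatively weakly injective} if the inclusion $A\to A^{**}$ extends to a u.c.p.\ map $N\to A^{**}$. We say $A$ has the \emph{weak expectation property} (WEP) if this holds for some injective von Neumann algebra $N \supseteq A$. Quotients of C$^*$-algebras with the WEP are called \emph{QWEP}. By results of Kirchberg, QWEP passes to quotients, biduals, $\ell^\infty$-products and relatively weakly injective subalgebras (\cite{Ki93}; see \cite[Section 4]{Oz04}).

\section{Nuclear subalgebras}

This section is devoted to Theorems~\ref{A} and~\ref{B}. We first show that tracially small elements can be covered by a tracially small element that is almost central in operator norm. The argument is the standard one for quasicentral approximate units (\cite{Ar77}), in Kasparov's equivariant form (\cite{Ka88}). It is important that $\delta$ does not depend on the elements to be covered.

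\begin{lemma}\label{lem:cover}
Let $(\M,X)$ be a tracially complete C$^*$-algebra. Let $F\subseteq\M$ be finite, let $S$ be a finite set of automorphisms of $(\M,X)$, let $l\in\N$, and let $C,\gamma>0$. There is $\delta>0$ with the following property. If $w_1,\dots,w_l\in\M$ satisfy $\|w_j\|\le C$ and $\|w_j\|_{2,X}<\delta$, then there is $e\in\M_{+,1}$ such that
\begin{equation}\label{eq:cover}
\|e\|_{2,X}<\gamma,\quad \|w_j(1-e)\|<\gamma,\quad \|[e,a]\|<\gamma,\quad \|\alpha(e)-e\|<\gamma
\end{equation}
for all $j\le l$, $a\in F$ and $\alpha\in S$.
\end{lemma}
\begin{proof}
Suppose not. For each $n$, choose $w_{1,n},\dots,w_{l,n}$ witnessing the failure of $\delta=1/n$. The $\|\cdot\|_{2,X}$-null sequences form a closed ideal $J$ of $\ell^\infty(\M)$, which contains $w_j=(w_{j,n})_n$. Regard $F$ as a set of constant sequences, and let $S$ act coordinatewise, so that $\alpha(J)=J$ for $\alpha \in S$.

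Let $(u_\lambda)$ be an approximate unit of $J$. Both $(u_\lambda)$ and $(\alpha(u_\lambda))$ converge weak$^*$ to the unit of $J^{**}$, which is central in $\ell^\infty(\M)^{**}$. Therefore $w_j(1-u_\lambda)$, $[u_\lambda,a]$ and $\alpha(u_\lambda)-u_\lambda$ all tend weakly to zero. By the Hahn--Banach theorem, some convex combination $e=(e_n)_n$ of the $u_\lambda$ satisfies the last three inequalities of \eqref{eq:cover} in $\ell^\infty(\M)$, and so in each coordinate. Since $e\in J$, we have $\|e_n\|_{2,X}<\gamma$ for large $n$. This contradicts the choice of the $w_{j,n}$.
\end{proof}

Next, we apply this to the errors in a sequence of completely positive approximations, and form the infinite products.

\begin{proposition}\label{prop:product}
Let $(\M,X)$, $A$ and $G$ be as in Theorem~\ref{B}. There exist a separable unital $G$-invariant C$^*$-algebra $D$ with $A\subseteq D\subseteq\M$, increasing finite sets $F_n$ of contractions with dense union in the unit ball of $D$, factorable maps $\theta_n:D\to D$, and elements $e_n\in D_{+,1}$ and $r_n\in\M_{+,1}$, for $n\ge1$, with the following properties. Put
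\begin{equation}
c_n=1-\tfrac12e_n,\qquad d_n=(1-c_n^2)^{1/2},\qquad p_n=c_1c_2\cdots c_n.
\end{equation}
Then $c_n,d_n,p_n\in F_{n+1}$, and
\begin{align}
\|(\theta_n(a)-a)(1-e_n)\|&\le2^{-n} &&(a\in F_n),\label{eq:error}\\
r_n&=c_nr_{n+1}c_n,\label{eq:recursion}\\
\|1-r_n\|_{2,X}&\le2^{1-n},\label{eq:large}\\
\|[r_n,a]\|&\le2^{1-n} &&(a\in F_n),\label{eq:central}\\
\lim_{n\to\infty}\|\alpha(r_n)-r_n\|&=0 &&(\alpha\in G).\label{eq:invariant}
\end{align}
\end{proposition}
\begin{proof}
Write $G$ as an increasing union of finite sets $S_n$. We construct separable unital $G$-invariant C$^*$-subalgebras $D_1\subseteq D_2\subseteq\cdots$ of $\M$, starting from any $D_1\supseteq A$. Whenever $D_n$ has been chosen, we fix a dense sequence in its unit ball.

At stage $n$, let $F_n\subseteq D_n$ consist of the first $n$ terms of the sequences fixed for $D_1,\dots,D_n$, together with $c_k,d_k,p_k$ for $k<n$. Apply Lemma~\ref{lem:cover} to $F_n$ and $S_n$, with $l=|F_n|$, $C=2$ and $\gamma=2^{-n}$, to obtain $\delta_n$. By Lemma~\ref{lem:cpap}, there is a factorable map $\theta_n:\M\to\M$ with $\|\theta_n(a)-a\|_{2,X}<\delta_n$ for $a\in F_n$. So there is $e_n\in\M_{+,1}$ satisfying \eqref{eq:error} and
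\begin{equation}\label{eq:en}
\|e_n\|_{2,X}<2^{-n},\quad\|[e_n,a]\|<2^{-n},\quad\|\alpha(e_n)-e_n\|<2^{-n}
\end{equation}
for $a\in F_n$ and $\alpha\in S_n$. Let $D_{n+1}$ be generated by the $G$-translates of $D_n$, of $e_n$, and of the finite-dimensional space $\theta_n(\M)$. Finally, let $D$ be the norm closure of $\bigcup_nD_n$, and restrict each $\theta_n$ to $D$.

For $m\ge n$, consider the positive contraction
\begin{equation}
r_{n,m}=(c_nc_{n+1}\cdots c_m)(c_nc_{n+1}\cdots c_m)^*,
\end{equation}
and put $r_{n,n-1}=1$. Since $1-c_m^2=e_m(1-\tfrac14e_m)$, we have
\begin{equation}
\|r_{n,m-1}-r_{n,m}\|_{2,X}\le\|1-c_m^2\|_{2,X}\le2^{-m}.
\end{equation}
By completeness, $r_{n,m}$ converges in $\|\cdot\|_{2,X}$ as $m\to\infty$ to some $r_n\in\M_{+,1}$. These limits satisfy \eqref{eq:recursion} and \eqref{eq:large}.

Let $a\in F_n$ and $\alpha\in S_n$. The sets $F_k$ and $S_k$ increase with $k$, so \eqref{eq:en} gives
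\begin{equation}
\|[r_{n,m},a]\|\le2\sum_{k=n}^m\|[c_k,a]\|\le2^{1-n},
\end{equation}
and in the same way $\|\alpha(r_{n,m})-r_{n,m}\|\le2^{1-n}$. Operator norm closed balls are $\|\cdot\|_{2,X}$-closed, so both bounds also hold for $r_n$. This proves \eqref{eq:central} and \eqref{eq:invariant}.
\end{proof}

The elements $r_n$ need not belong to $D$, and a representation of $C^*(D,r_1)$ need not respect the limits that define them. The next proposition is the heart of the paper. It shows that, in a factor representation, the discrepancy is only a scalar.

\begin{proposition}\label{prop:factor}
In the setting of Proposition~\ref{prop:product}, let $E=C^*(D,r_1)$. Let $\pi:E\to B(H)$ be a unital factor representation with $\pi(r_1)\ne0$. Then $\pi(E)''=\pi(D)''$, and this factor is injective.
\end{proposition}
\begin{proof}
By \eqref{eq:recursion},
\begin{equation}\label{eq:r1}
r_1=p_nr_{n+1}p_n^* .
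\end{equation}
Each $p_n$ is invertible in $D$, so every $r_n$ lies in $E$. By \eqref{eq:central}, $\|[r_n,a]\|\to0$ for all $a\in D$. Since $p_n\in F_{n+1}$, we also have $\|[r_{n+1},r_1]\|\le2\|[r_{n+1},p_n]\|\le2^{1-n}$. Therefore
\begin{equation}\label{eq:centralE}
\|[r_n,x]\|\to0\qquad(x\in E).
\end{equation}

We first show that $\pi(r_n)$ converges strongly. We have $c_n^2+d_n^2=1$ and $c_n,d_n\in F_{n+1}$. So \eqref{eq:recursion} and \eqref{eq:central} yield
\begin{equation}\label{eq:increment}
\|r_{n+1}-r_n-d_nr_{n+1}d_n\|\le\|[c_n,r_{n+1}]\|+\|[d_n,r_{n+1}]\|\le2^{1-n}.
\end{equation}
Summing over $n$, the series of positive elements $\sum_nd_nr_{n+1}d_n$ has partial sums of norm at most $3$. Its image under $\pi$ therefore converges strongly. In particular,
\begin{equation}\label{eq:terms}
\pi(d_nr_{n+1}d_n)\to0\quad\text{strongly}.
\end{equation}
The errors in \eqref{eq:increment} are summable, so $\pi(r_n)$ converges strongly as well. By \eqref{eq:centralE}, its limit lies in the centre of the factor $\pi(E)''$. Thus $\pi(r_n)\to t1$ strongly for some $t\in[0,1]$.

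The positive contractions $p_np_n^*\in D$ decrease, because $p_{n+1}p_{n+1}^*=p_nc_{n+1}^2p_n^*$. Let $k\in\pi(D)''$ be the strong limit of $\pi(p_np_n^*)$. By \eqref{eq:central} and \eqref{eq:r1}, we have $\|r_1-p_np_n^*r_{n+1}\|\le2^{-n}$. Hence
\begin{equation}
\pi(r_1)=tk .
\end{equation}
It follows that $\pi(r_1)\in\pi(D)''$, so $\pi(E)''=\pi(D)''$. It also follows that $t>0$, since $\pi(r_1)\ne0$.

Now let $\xi\in H$ be a unit vector. Using \eqref{eq:central} once more,
\begin{equation}
t\|\pi(d_n^2)\xi\|\le\|(t-\pi(r_{n+1}))\xi\|+\|\pi(d_nr_{n+1}d_n)\xi\|+2^{-n}.
\end{equation}
The right-hand side tends to zero by \eqref{eq:terms}. As $t>0$ and $e_n=(1-\frac14e_n)^{-1}d_n^2$, we conclude that $\|\pi(e_n)\xi\|\to0$. For $a\in F_m$ and $n\ge m$, the estimate \eqref{eq:error} then gives
\begin{equation}
\|\pi(\theta_n(a)-a)\xi\|\le2^{-n}+2\|\pi(e_n)\xi\|\to0 .
\end{equation}
By density of $\bigcup_m F_m$, the factorable maps $\pi\circ\theta_n:D\to\pi(D)''$ converge point-strongly to $\pi|_D$. So $\pi(D)''$ is injective by Lemma~\ref{lem:injective}.
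\end{proof}

We can now produce the nuclear subalgebra.

\begin{theorem}[Theorem~\ref{B}]
Let $(\M,X)$ be an amenable tracially complete C$^*$-algebra, let $A\subseteq\M$ be a separable C$^*$-subalgebra, and let $G$ be a countable group of automorphisms of $(\M,X)$. Then there is a separable nuclear $G$-invariant C$^*$-subalgebra $I\subseteq\M$, with $AI\cup IA\subseteq I$, which contains positive contractions converging to $1$ in $\|\cdot\|_{2,X}$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:product}, and let $I$ be the closed ideal of $E=C^*(D,r_1)$ generated by $r_1$. Then $I$ is separable and $AI\cup IA\subseteq I$. By \eqref{eq:r1}, $I$ contains every $r_n$, and these tend to $1$ by \eqref{eq:large}.

Let $\alpha\in G$. By \eqref{eq:invariant} and \eqref{eq:r1}, $\alpha(r_1)$ is the norm limit of the elements $\alpha(p_n)r_{n+1}\alpha(p_n)^*\in I$. So $\alpha(r_1)\in I$. As $\alpha(D)=D$, this gives $\alpha(E)\subseteq E$ and then $\alpha(I)\subseteq I$.

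A non-zero non-degenerate factor representation of $I$ extends to a unital representation $\pi$ of $E$ with $\pi(E)''=\pi(I)''$. Since $r_1$ generates $I$ as an ideal, $\pi(r_1)\ne0$. Hence $\pi(I)''$ is injective by Proposition~\ref{prop:factor}. By Theorem~\ref{thm:CE}, $I$ is nuclear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(i)$\Rightarrow$(ii): Let $G$ and $B_0$ be as in the statement; both may be trivial. Let $A$ be generated by $B_0$, the unit, and a countable $\|\cdot\|_{2,X}$-dense subset of $\M$. Take $I$ from Theorem~\ref{B} and put $B=B_0+\C1+I$. This is a separable unital $G$-invariant C$^*$-subalgebra. It is dense, since $ar_n\to a$ for $a\in A$. The ideal $I$ is nuclear and $B/I$ is a quotient of $B_0+\C1$. Hence $B$ is nuclear.

(ii)$\Rightarrow$(iii): By density, restriction is an affine homeomorphism from $X$ onto a compact convex set $Y\subseteq T(B)$. Sending a bounded Cauchy sequence to its limit defines a trace-preserving injective $^*$-homomorphism $\overline B{}^Y\to\M$. Let $a\in\M$ be a contraction, and take $b_n\in B$ converging to $a$ in $\|\cdot\|_{2,X}$. By Lemma~\ref{lem:truncate}, the contractions $\kappa(b_n)\in B$ converge to $a$ too. So the homomorphism is onto.

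(iii)$\Rightarrow$(i): Each fibre is generated by a representation of a nuclear C$^*$-algebra, and so is injective.

Finally, suppose that $(\M,X)=(\overline B{}^Y,Y)$ is factorial. Let $\tau=s\sigma_1+(1-s)\sigma_2$ with $\tau\in Y$, $\sigma_1,\sigma_2\in T(B)$ and $0<s<1$. Each $\sigma_i$ is dominated by a multiple of $\tau$. It is therefore $\|\cdot\|_{2,Y}$-continuous, and extends to a tracial state on $\M$. The extensions satisfy the same equation, so they lie in the face $X$. Hence $\sigma_1,\sigma_2\in Y$, and $Y$ is a face.
\end{proof}

\section{Convex conditions in operator norm}

We turn to Theorem~\ref{C}. In this section, $(\M,X)$ is an arbitrary tracially complete C$^*$-algebra. Fix $a_1,\dots,a_l\in\M$, scalars $\lambda_{jk}\in\C$, and $C>0$. For a $d$-tuple $y=(y_1,\dots,y_d)$, write
\begin{equation}
L_j(y)=a_j+\sum_{k=1}^d\lambda_{jk}y_k\qquad(j=1,\dots,l).
\end{equation}
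We use the same notation in a fibre, with $\pi_\tau(a_j)$ in place of $a_j$.

The proof below has the same two stages as the arguments in \cite{ET}. We first solve the problem up to a tracially small error, and then remove the error by an iteration. Here the minimax theorem and Lemma~\ref{lem:cover} take the place of CPoU.

\begin{proposition}\label{prop:convex}
Suppose that for every $\tau\in X$ there is a $d$-tuple $y$ in $\pi_\tau(\M)''$ with $\|y_k\|\le C$ and $\|L_j(y)\|\le1$ for all $k$ and $j$. Then, for every $\e\in(0,1]$, there is a $d$-tuple $y$ in $\M$ with $\|y_k\|\le C$ and $\|L_j(y)\|\le1+\e$ for all $k$ and $j$.
\end{proposition}
\begin{proof}
Let $Y$ be the convex set of $d$-tuples in $\M$ with entries of norm at most $C$. Put
\begin{equation}
Q(y,\tau)=\sum_{j=1}^l\|L_j(y)-\kappa(L_j(y))\|_{2,\tau}^2 .
\end{equation}
This is continuous and affine in $\tau$. By Lemma~\ref{lem:truncate}, the $j$-th term is the squared $\|\cdot\|_{2,\tau}$-distance from $L_j(y)$ to the unit ball of $\M$. So $Q$ is convex in $y$. The hypothesis and Kaplansky's density theorem give $\inf_yQ(y,\tau)=0$ for each $\tau$. By \eqref{eq:minimax}, for every $\delta>0$ there is $y'\in Y$ such that
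\begin{equation}\label{eq:approx}
L_j(y')=u_j'+w_j',\qquad\|u_j'\|\le1,\qquad\|w_j'\|_{2,X}<\delta\qquad(j=1,\dots,l).
\end{equation}

Let $K$ be an upper bound for all $\|L_j(y)\|$ with $y\in Y$. For each $n \geq 1$, Lemma~\ref{lem:cover} provides $\delta_n\in(0,2^{-n})$ with the following property. If $\|w_j\|\le K+2$ and $\|w_j\|_{2,X}<\delta_n$ for all $j$, then there is $e\in\M_{+,1}$ such that $s=(1-e)^{1/2}$ and $t=e^{1/2}$ satisfy
\begin{equation}\label{eq:st}
\|e\|_{2,X}\le4^{-n},\qquad\|a_j-sa_js-ta_jt\|+\|sw_js\|\le2^{-n}\e
\end{equation}
for all $j$. Indeed, $\|w_js\|^2\le(K+2)\|w_j(1-e)\|$. Also, by polynomial approximation of the square root, $\|[s,a_j]\|$ and $\|[t,a_j]\|$ tend to zero with $\|[e,a_j]\|$, uniformly in $e$.

We construct $y^{(n)}\in Y$ and decompositions
\begin{equation}\label{eq:induction}
\begin{gathered}
L_j(y^{(n)})=u_j^{(n)}+w_j^{(n)},\\
\|u_j^{(n)}\|\le1+(1-2^{1-n})\e,\qquad\|w_j^{(n)}\|_{2,X}<\delta_n .
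\end{gathered}
\end{equation}
For $n=1$, use \eqref{eq:approx}. Suppose \eqref{eq:induction} holds for $n$. Then $\|w_j^{(n)}\|\le K+2$, so we may take $e,s,t$ as in \eqref{eq:st} for these elements. Take $y'$ as in \eqref{eq:approx} with $\delta=\delta_{n+1}$, and set
\begin{equation}
\begin{split}
y_k^{(n+1)}&=sy_k^{(n)}s+ty_k't,\qquad w_j^{(n+1)}=tw_j't,\\
u_j^{(n+1)}&=(su_j^{(n)}s+tu_j't)+(a_j-sa_js-ta_jt)+sw_j^{(n)}s .
\end{split}
\end{equation}
Since $s^2+t^2=1$, we have $\|sxs+tx't\|\le\max(\|x\|,\|x'\|)$ for all $x,x'\in\M$. Hence $y^{(n+1)}\in Y$, and \eqref{eq:st} gives \eqref{eq:induction} for $n+1$.

Moreover, $\|1-s\|_{2,X}\le\|e\|_{2,X}$ and $\|t\|_{2,X}^2\le\|e\|_{2,X}$. Therefore
\begin{equation}
\|y_k^{(n+1)}-y_k^{(n)}\|_{2,X}\le3C\cdot2^{-n}.
\end{equation}
By completeness, $y^{(n)}$ converges in $\|\cdot\|_{2,X}$ to some $y\in Y$. As $\delta_n\to0$, the elements $u_j^{(n)}$ converge to $L_j(y)$. They have norm at most $1+\e$, so the same is true of $L_j(y)$.
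\end{proof}

The passage to relative weak injectivity follows an argument of Kirchberg (\cite{Ki93}).

\begin{proof}[Proof of Theorem~\ref{C}]
Write $N=\M''_X$. Each $\tau\in X$ extends to a normal trace on $N$, whose support $z_\tau$ is central and satisfies $z_\tau N\cong\pi_\tau(\M)''$. The supremum of the $z_\tau$ is $1$.

Let $V\subseteq N$ be a finite-dimensional subspace and let $0<\e<1$. Choose a basis $y=(y_1,\dots,y_d)$ of a complement of $V\cap\M$ in $V$, and an $\e$-net $x_1,\dots,x_l$ in the unit ball of $V$. Then $x_j=L_j(y)$ for suitable $a_j\in V\cap\M$ and $\lambda_{jk}\in\C$. The images of $y$ in the fibres verify the hypothesis of Proposition~\ref{prop:convex}. We thus obtain a linear map $T:V\to\M$ which fixes $V\cap\M$ and satisfies $\|T(x_j)\|\le1+\e$ for all $j$. It follows that $\|T\|\le(1+\e)/(1-\e)$.

Let $V$ increase and let $\e\to0$. A point-weak$^*$ cluster point of these maps is a linear contraction $N\to\M^{**}$ extending the inclusion of $\M$. Its weak$^*$-continuous extension to $N^{**}$ is a norm one projection onto $\M^{**}\subseteq N^{**}$, and is u.c.p.\ by Tomiyama's theorem. So $\M$ is relatively weakly injective in $N$.

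By a maximality argument, $N$ is an $\ell^\infty$-product of direct summands of fibres. If the fibres are injective, then so is $N$, which proves (i). If they are QWEP, then so is $N$, and hence so is $\M$, by the permanence properties in Section~\ref{subsec:wep}. Conversely, if $\M$ is QWEP, then so is each fibre, being a quotient of $\M^{**}$.
\end{proof}

We end the section by showing that Proposition~\ref{prop:convex} fails for polynomial conditions, even in the presence of CPoU.

\begin{example}\label{ex}
Let $u,v$ be unitaries and let $p,q$ be projections in a von Neumann algebra. By the comparison theorem, there are a central projection $z$ and contractions $x,y$ for which the four elements
\begin{equation}\label{eq:comparison}
[z,u],\qquad[z,v],\qquad zp-x^*qx,\qquad(1-z)q-y^*py
\end{equation}
vanish. We give an algebra with CPoU in which they cannot all be made small.

Let $(N,\tau)$ be the free group factor with canonical generators $u,v$. By \cite[Section 6.2]{MvN}, there is $c\ge1$ such that
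\begin{equation}\label{eq:gap}
\|b-\tau(b)1\|_{2,\tau}\le c\max(\|[b,u]\|_{2,\tau},\|[b,v]\|_{2,\tau})\qquad(b\in N).
\end{equation}
Let $K=\N\cup\{\infty\}$, and let $\M$ be the algebra of bounded $\|\cdot\|_{2,\tau}$-continuous functions $K\to N$. Let $X$ consist of the traces given by probability measures on $K$. Then $(\M,X)$ is factorial, and clopen partitions of $K$ show that it has CPoU in the sense of \cite[Definition 6.1]{TC}. Regard $u,v$ as constant functions. Choose projections $p,q\in\M$ such that $p(n)$ has trace $1/n$ for even $n$, $q(n)$ has trace $1/n$ for odd $n$, and all other values are zero.

Suppose that $z\in\M$ is a projection, that $x,y\in\M$, and that the elements in \eqref{eq:comparison} have norm less than $\gamma=1/(4c)$. Fix $n\in K$, and let $b$ be one of $z(n)$ and $1-z(n)$, chosen so that $\tau(b)\le\frac12$. Then
\begin{equation}
\|[b,u]\|_{2,\tau}^2=\|bu(1-b)\|_{2,\tau}^2+\|(1-b)ub\|_{2,\tau}^2\le2\gamma^2\tau(b),
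\end{equation}
and likewise for $v$. So \eqref{eq:gap} gives $\tau(b)/2\le\tau(b)/8$, and $b=0$. Thus $z$ takes only the values $0$ and $1$, and by continuity it is eventually constant. If it is eventually $1$, then the third element in \eqref{eq:comparison} has norm $1$ at large even $n$. If it is eventually $0$, then the fourth has norm $1$ at large odd $n$. Both cases are contradictory.
\end{example}

\section{Application to AF-embeddings}

It remains to prove Theorem~\ref{D}. We use Schafhauser's theorem (\cite[Theorem A]{Sc20}): a separable exact C$^*$-algebra which satisfies the UCT and has a faithful amenable tracial state embeds, preserving that state, into a simple unital AF algebra with a unique tracial state. A tracial state $\sigma$ on a C$^*$-algebra $F$ is always extended to $\Mult(F)$ by $\sigma(x)=\lim_\lambda\sigma(xu_\lambda)$, where $(u_\lambda)$ is any approximate unit of $F$.

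\begin{theorem}[Theorem~\ref{D}]
Let $A$ be a separable unital C$^*$-algebra with a faithful tracial state $\tau$. Then $\pi_\tau(A)''$ is injective if and only if there are a simple AF algebra $F$ with a unique tracial state $\sigma$ and a unital embedding $\phi:A\to\Mult(F)$ with $\sigma\circ\phi=\tau$.
\end{theorem}
\begin{proof}
Suppose that $\M=\pi_\tau(A)''$ is injective. Apply Theorem~\ref{B} to $A\subseteq(\M,\{\tau\})$ to obtain $I$. Then $\tau$ restricts to a faithful trace on $I$, which is a state because $\tau(r_n)\to1$. Consequently, every approximate unit of $I$ tends to $1$ in $\|\cdot\|_{2,\tau}$. So the unital $^*$-homomorphism $A\to\Mult(I)$ given by multiplication preserves the trace.

The cone $J=C_0((0,1])\otimes I$ is separable and nuclear. It satisfies the UCT, being contractible. The product of Lebesgue measure with $\tau$ is a faithful tracial state on $J$, and it is amenable by nuclearity. By Schafhauser's theorem, we may regard $J$ as a subalgebra of a simple unital AF algebra $F_0$, whose unique tracial state $\sigma$ extends this state.

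Let $F$ be the hereditary subalgebra of $F_0$ generated by $J$. It is simple and AF, and $\sigma|_F$ is a state. As $F$ is full in the unital algebra $F_0$, every tracial state of $F$ extends to a bounded trace on $F_0$. Hence $\sigma|_F$ is the only one. An approximate unit of $J$ is also one for $F$. We therefore have unital trace-preserving $^*$-homomorphisms
\begin{equation}
A\longrightarrow\Mult(I)\longrightarrow\Mult(J)\longrightarrow\Mult(F).
\end{equation}
Their composition is injective because $\tau$ is faithful.

Conversely, an embedding as in the statement identifies $\pi_\tau(A)''$ with a von Neumann subalgebra of the finite injective algebra $\pi_\sigma(F)''$. Such a subalgebra is the range of a conditional expectation, and so is injective.
\end{proof}

\end{document}
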